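# Conformal Field Theory with Periodic Time in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-ordered $n$-point functions of a unitary CFT$_D$ are shown to have a single-valued, conformally covariant continuation to all configurations of distinct points on the Einstein torus $S^1\times S^{D-1}$ that fit in a Minkowski or de Sitter patch. This holds for all $D$, all $n$ and all integer spins, with no assumption about branch cuts. For $D=2$ or $n\le4$ the continuation extends to the whole complement of the bulk-point region. That restriction cannot be dropped in general: contrary to a recent claim, the analytically continued 2D Ising four-point function changes sign around the time circle.

## 1 Introduction

The conformal group $G=SO_0(D,2)$ acts globally on the equal-radii Einstein torus ET$^D=S^1\times S^{D-1}$, which is the space of null rays $X$ in $\mathbb R^{D,2}$. Melton and Strominger [1], building on [2], proposed to continue time-ordered correlators from Minkowski space to ET$^D$ by giving each invariant

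$$w_{ij}=-2X_i\cdot X_j \tag{1.1}$$

a small positive imaginary part. For $D=2$ they argued that this always gives a single-valued analytic continuation. For $D>2$ their argument assumes that correlators branch only where two operators are null separated. In this paper we construct the continuation without that assumption, and we correct the 2D statement.

Three sets of $n$-point configurations appear.

- $\mathcal B_n$ is the set where $\sum_i k_iX_i=0$ for some $k_i\ge0$, not all zero. It contains the bulk-point configurations of [3]. It has measure zero for $n\le D+2$, and $\mathcal B_4$ has codimension $D-1$.
- $\mathcal E_n$ is the set of configurations of distinct points outside $\mathcal B_n$.
- $\mathcal U_n\subset\mathcal E_n$ is the set of those lying in some Minkowski or de Sitter patch.

Sections 2 and 3 treat all $D\ge2$ and all $n$.

**(A)** *In any unitary CFT$_D$, the time-ordered $n$-point function of primaries of any integer spins continues to a single-valued, $G$-covariant distribution on $\mathcal U_n$.*

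Sections 4 and 5 enlarge the domain and show where the continuation stops.

**(B)** *If $D=2$ or $n\le4$, the same is true on all of $\mathcal E_n$.*

**(C)** *For four scalars (with a parity-even correlator if $D=2$), the prescription $w_{ij}\to w_{ij}+i\epsilon$ converges to this distribution on $\mathcal E_4$.*

**(D)** *For $D=2$, a scalar four-point function is analytic across the bulk-point wall if and only if its chiral monodromies commute. For the Ising spin field they do not, and continuation around the time circle has monodromy $-1$.*

The main step is an exchange identity for timelike separated products of operators. We derive it from the Bisognano–Wichmann theorem [4], whose conformal form was developed in [5]. Timelike exchange relations of a different kind were studied in [6], and finite conformal transformations of the Minkowski box integral in [7]. The exchange of space and time used for (B) is an idea from [1]. For identical scalars, the domain of holomorphy behind (C) was found by Penedones, Silva and Zhiboedov [8]. They also noted that a 2D correlator can be non-analytic in $(u,v)$ at the bulk point while analytic in the chiral cross ratios. This is the mechanism behind (D).

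For $D>2$ and $n>4$ we do not construct the continuation on $\mathcal E_n\setminus\mathcal U_n$. Section 6 returns to this point.

## 2 Patches

### 2.1 The embedding formalism

We represent points of ET$^D$ by $X=(\cos t,\sin t,\vec n)$ with $\vec n\in S^{D-1}$, so that

$$w_{ij}=2\cos t_{ij}-2\,\vec n_i\cdot\vec n_j . \tag{2.1}$$

Each nonzero $I\in\mathbb R^{D,2}$ defines a patch $P_I=\{X:I\cdot X<0\}$. For null $I$ this is a Minkowski diamond. For timelike $I$ it is a $G$-image of the de Sitter strip $|t|<\pi/2$. For spacelike $I$ it contains closed timelike curves.

The patches containing a configuration $X=(X_1,\dots,X_n)$ form an open convex cone

$$C(X)=\{I:\ I\cdot X_i<0\ \text{ for all } i\}. \tag{2.2}$$

By the separating hyperplane theorem, $C(X)$ is empty exactly on $\mathcal B_n$. A configuration of distinct points lies in $\mathcal U_n$ exactly when $C(X)$ contains a vector with $I^2\le0$. Since $C(X)$ is open, it then contains a timelike vector.

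### 2.2 The cylinder

By a unitary CFT$_D$ we mean a Wightman theory of Hermitian bosonic tensor primaries, in the form given by Lüscher and Mack [9]. The fields are operator-valued distributions on the cylinder $\mathbb R\times S^{D-1}$ and commute at spacelike separation. They are covariant under a unitary representation of the covering group of $G$ which fixes the vacuum. The cylinder Hamiltonian $H$ is nonnegative.

Near a configuration of distinct points on the cylinder, the time-ordered correlator is the Wightman function with operators arranged by decreasing $t$. Ties are immaterial by locality. This defines a covariant distribution. We do not consider contact terms.

Now let $I=(r\cos t_I,r\sin t_I,\vec b)$ be nonzero with $I^2\le0$, so that $|\vec b|\le r$. Then

$$-I\cdot X=r\cos(t-t_I)-\vec b\cdot\vec n \tag{2.3}$$

is nonpositive on the slice $t=t_I+\pi$. Hence $P_I$ avoids this slice. We cut the torus there and lift $P_I$ to $|t-t_I|<\pi$ on the cylinder.

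Let $\mathsf T_I$ be the time-ordered cylinder correlator of the lifted points. It is unchanged by $t_I\to t_I+2\pi$, because the vacuum is invariant. For null $I$ it is the Minkowski correlator times the usual Weyl factors. It has two further properties.

First, suppose $I$ moves continuously within $C(X)\cap\{I^2\le0\}$. The cut never meets an operator, so $\mathsf T_I$ does not change near $X$.

Second, let $g_s$ be a path in $G$ from the identity to $g$. The points $g_sX_i$ never meet the cut belonging to $g_sI$. Hence $g$ carries $\mathsf T_I$ to $\mathsf T_{gI}$.

## 3 Any number of points

In this section we show that the $\mathsf T_I$ agree on overlaps. This is not automatic. The set $C(X)\cap\{I^2\le0\}$ can be disconnected, and its components give different operator orderings.

### 3.1 Two diamonds

Let $\theta$ be the angle between $\vec n$ and a fixed unit vector $\vec e$, and define

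$$\Diamond_s=\{|t-s|+\theta<\pi/2\},\qquad U=e^{-i\pi H}.$$

We show that any two products $A,B$ of fields smeared in $\Diamond_0$ obey

$$\langle0|A\,U\,B|0\rangle=\langle0|B\,U\,A|0\rangle . \tag{3.1}$$

The diamond $\Diamond_0$ is a Rindler wedge of a Minkowski patch centered at $t=0$, $\theta=\pi/2$. Let $K$ generate the boost of this wedge. The Bisognano–Wichmann theorem [4] states that $A|0\rangle$ lies in the domain of $e^{-\pi K}$ and that

$$A^\dagger|0\rangle=Je^{-\pi K}A|0\rangle . \tag{3.2}$$

Here $J$ is the antiunitary involution implementing the reflection through the edge of the wedge, $(t,\theta)\to(-t,\pi-\theta)$.

This reflection reverses time translations. So for small $s$ we have $Je^{isH}J=e^{-isH}$ on vectors created by fields in a fixed small region of the patch. Such vectors are dense by the Reeh–Schlieder theorem, and the group law extends the relation to all $s$.

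Also, $K$ is the boost in the plane of the embedding coordinates $\sin t$ and $\cos\theta$. The shift $t\to t-\pi$ reverses only the first of these. Therefore

$$UJ=JU^{-1},\qquad U^{-1}K=-KU^{-1}. \tag{3.3}$$

Write $\alpha=A^\dagger|0\rangle$ and $\psi=B|0\rangle$, and take inner products antilinear in the first slot. Then

$$
\begin{aligned}
\langle0|BUA|0\rangle&=\big(Je^{-\pi K}\psi,\;UJe^{-\pi K}\alpha\big)
=\big(U^{-1}e^{-\pi K}\alpha,\;e^{-\pi K}\psi\big)\\
&=\big(e^{\pi K}U^{-1}\alpha,\;e^{-\pi K}\psi\big)=(\alpha,U\psi),
\end{aligned} \tag{3.4}
$$

which is (3.1). No parity invariance was used, and $A$ need not commute with $B$.

### 3.2 Gluing

Take $I,I'\in C(X)$ with $I^2\le0$ and $I'^2\le0$. The segment joining them lies in $C(X)$, and in particular avoids zero. If it contains no spacelike vector, section 2.2 gives $\mathsf T_I=\mathsf T_{I'}$ near $X$.

Otherwise the squared norm, being quadratic along the segment, is positive on a single subinterval. Its endpoints $N,N'$ are null, and $\mathsf T_I=\mathsf T_N$, $\mathsf T_{I'}=\mathsf T_{N'}$ near $X$. The midpoint is spacelike, so $N\cdot N'>0$.

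This inequality says that $-N'$ is a point of the Minkowski patch $P_N$. Since $G$ is transitive on null rays and translations are transitive on $P_N$, we may take

$$N=(0,1,-\vec e\,),\qquad N'=(0,-1,-\vec e\,).$$

The overlap is

$$P_N\cap P_{N'}=\{\cos\theta>|\sin t|\}=\Diamond_0\cup\Diamond_\pi . \tag{3.5}$$

The cut for $N$ lifts it to $\Diamond_0\cup\Diamond_\pi$. The cut for $N'$ lifts it to $\Diamond_0\cup\Diamond_{-\pi}$.

Smear each operator near its position. Let $B$ be the ordered product of the operators in $\Diamond_0$. Let $A$ be the ordered product of the others, translated in time to $\Diamond_0$. Using $H|0\rangle=0$,

$$\mathsf T_N=\langle0|AUB|0\rangle,\qquad \mathsf T_{N'}=\langle0|BUA|0\rangle . \tag{3.6}$$

These are equal by (3.1). Products of test functions determine a distribution, so the $\mathsf T_I$ glue to one covariant distribution $\mathsf T$ on $\mathcal U_n$.

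This distribution is an analytic continuation with the $i\epsilon$ sign proposed in [1]. Any configuration in $\mathcal U_n$ can be moved by $G$ into the strip $|t|<\pi/2$, with distinct times. There $\mathsf T$ is the $\epsilon\to0$ limit of the Euclidean cylinder correlator at $\tau_i=(\epsilon+i)t_i$. Along the Wick rotation $\tau_i=(\epsilon+is)t_i$ with $0<s\le1$,

$$\operatorname{Im}w_{ij}=2\sinh(\epsilon t_{ij})\sin(st_{ij})>0 . \tag{3.7}$$

We conclude that (A) holds.

## 4 Two dimensions

### 4.1 Exchanging space and time

For $D=2$ write $\vec n=(\cos\phi,\sin\phi)$ and let $\varsigma(t,\phi)=(\phi,t)$. This map is linear on $\mathbb R^{2,2}$ and reverses the sign of the metric. It exchanges patches with timelike and spacelike $I$. It preserves the Minkowski patch $\cos t+\cos\phi>0$, where it exchanges $x^0$ and $x^1$.

Work with Hermitian field components of definite weights $(h,\bar h)$. Let $S$ be their Euclidean correlator and put $\Sigma=\sum_i\Delta_i$. A dilation and a rotation by $\pi/2$ give, for $\lambda>0$,

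$$S(\lambda x^0_i,\;x^1_i)=c\,\lambda^{-\Sigma}\,S(-x^1_i/\lambda,\;x^0_i). \tag{4.1}$$

The first argument is Euclidean time. The constant $c$ is a power of $i$ fixed by the spins, and equals 1 for scalars.

Suppose the $x^0_i$ are distinct and the $x^1_i$ are distinct. By the spectrum condition, both sides of (4.1) are then holomorphic for $\operatorname{Re}\lambda>0$. Let $\lambda\to i$. The left side tends to the time-ordered correlator as a distribution. On the right, $-1/\lambda\to i$ with negative real part, which gives the anti-time-ordered correlator $\mathsf T^*$. Hence

$$\mathsf T(X)=\kappa\,\mathsf T^*(\varsigma X),\qquad \kappa=c\,e^{-i\pi\Sigma/2}. \tag{4.2}$$

A generic boost makes both sets of coordinates distinct, and boosts commute with $\varsigma$. So (4.2) holds for all distinct points of the Minkowski patch.

Define $\mathsf S(X)=\kappa\,\mathsf T^*(\varsigma X)$ on $\varsigma\,\mathcal U_n$. This is the set where $C(X)$ contains a vector with $I^2\ge0$. The map $\varsigma$ only reverses the null coordinate $t-\phi$. It therefore normalizes $G$ and preserves the Jacobian factors of primaries, so $\mathsf S$ is covariant. By (4.2) and covariance, $\mathsf S=\mathsf T$ on every Minkowski patch.

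The sets $\mathcal U_n$ and $\varsigma\,\mathcal U_n$ cover $\mathcal E_n$. If $X$ lies in both, the convex cone $C(X)$ contains a null vector, so $\mathsf S=\mathsf T$ near $X$. We conclude that (B) holds for $D=2$ and every $n$. Only global conformal symmetry was needed.

### 4.2 The Ising model

We next ask whether the continuation can cross $\mathcal B_4$. Place four points at

$$(t_i,\phi_i)=(0,0),\quad(0,\pi),\quad(t,\vartheta+\pi),\quad(t,\vartheta),\qquad 0<\vartheta<\pi . \tag{4.3}$$

Then

$$w_{12}=w_{34}=4,\qquad w_{13}=w_{24}=2(\cos t+\cos\vartheta),\qquad w_{14}=w_{23}=2(\cos t-\cos\vartheta). \tag{4.4}$$

For $|t|<\pi$ the configuration lies in $\mathcal U_4$. At $t=\pi$ it lies on the wall $\sum_iX_i=0$, and no pair is null separated there.

Define, with principal square roots,

$$a_1=\sqrt{w_{12}}\sqrt{w_{34}},\qquad a_2=\sqrt{w_{13}}\sqrt{w_{24}},\qquad a_3=\sqrt{w_{14}}\sqrt{w_{23}} . \tag{4.5}$$

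The Ising spin correlator [10] is

$$\langle\sigma\sigma\sigma\sigma\rangle=\frac1{\sqrt2}\,(a_1+a_2+a_3)^{1/2}\prod_{i<j}w_{ij}^{-1/8}. \tag{4.6}$$

Set $\vartheta=\pi/2$, so that $a_1+a_2+a_3=8\cos^2(t/2)$. Continue analytically from $t=0$, passing each light cone with $w_{ij}+i0$. This is the rule of [1], whose shifts of the null separations give $w_{ij}$ a positive imaginary part at each crossing. The result is

$$\langle\sigma\sigma\sigma\sigma\rangle=\frac{\cos(t/2)}{(\cos t+i0)^{1/2}} . \tag{4.7}$$

It equals $+1$ at $t=0$ and $-1$ at $t=2\pi$, although these are the same configuration. Four light cones are crossed at once at $t=\pi/2$ and at $t=3\pi/2$. This is harmless: $a_1+a_2+a_3\ne0$ there, so separating the crossings slightly gives the same answer.

The single-valued analytic continuation to all of ET$^2$ asserted in [1] therefore does not exist for the Ising model. The single-valued correlator of section 4.1 has $|\cos(t/2)|$ in the numerator, with a kink on the wall.

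The kink occurs at every generic point of $\mathcal B_4$. If $\sum k_iX_i=0$ with all $k_i>0$, then $k_1k_2w_{12}=k_3k_4w_{34}=\sqrt{k_1k_2k_3k_4}\,a_1$, and similarly for $a_2$ and $a_3$. Since $\sum_jk_jw_{1j}=0$, we get $a_1+a_2+a_3=0$. The Gram determinant is

$$16\det(X_1,\dots,X_4)^2=-(a_1+a_2+a_3)\prod_{k=1}^3(a_1+a_2+a_3-2a_k). \tag{4.8}$$

Hence (4.6) is locally $|\det X|$ times a nonvanishing analytic function.

This locates the step that fails in [1]. Fix $X_1,X_2,X_3$ at their $t=\pi$ positions. As a locus in $X_4$, the wall is an arc from $-X_1$ to $-X_2$. A small loop around either antipode crosses the arc once, so its monodromy is $-1$. In [1] such loops were argued to have no monodromy.

### 4.3 General four-point functions

Write a scalar four-point function as a product of powers of the $w_{ij}$ times $g(r,\bar r)$, where

$$r\bar r=(a_3/a_1)^2,\qquad(1-r)(1-\bar r)=(a_2/a_1)^2.$$

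In a unitary Virasoro CFT, $g$ continues in each variable along every path avoiding $0,1,\infty$ [3]. Statement (D) refers to such theories.

Starting from $r,\bar r\in(0,1)$, let $M_0$ and $M_1$ continue $r$ counterclockwise around 0 and 1. Let $\bar M_0,\bar M_1$ do the same for $\bar r$. Barred and unbarred operations commute. Euclidean single-valuedness says

$$\bar M_0\,g=M_0\,g,\qquad \bar M_1\,g=M_1\,g . \tag{4.9}$$

On the family (4.3),

$$r=\sin^2\frac{\vartheta+t}2,\qquad \bar r=\sin^2\frac{\vartheta-t}2 . \tag{4.10}$$

Time ordering replaces $t$ by $(1-i\epsilon)t$. As $t$ increases from 0 to $\pi$, $r$ circles 1 and $\bar r$ circles 0, both counterclockwise. As $t$ decreases to $-\pi$, the roles of $r$ and $\bar r$ are exchanged. The functions on the two sides of the wall are therefore

$$M_1\bar M_0\,g=M_1M_0\,g,\qquad M_0\bar M_1\,g=M_0M_1\,g . \tag{4.11}$$

Both are holomorphic near $r=\bar r=\cos^2(\vartheta/2)$. The prefactor has the same phase on both sides, and $(r,\bar r)$ are local coordinates on the family.

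We conclude that the correlator is analytic across this wall if and only if

$$[M_0,M_1]\,g=0, \tag{4.12}$$

which completes (D). Suppose $g=\sum_pf_p(r)\tilde f_p(\bar r)$ is a finite sum with both families linearly independent. Then (4.12) says that the monodromy representation on the blocks $f_p$ is abelian. Every such correlator with nonabelian monodromy is thus a further counterexample.

## 5 Four points in higher dimensions

### 5.1 Arbitrary spins

Let $D\ge3$ and $n\le4$. We first identify the configurations that section 3 misses. Take $X\in\mathcal E_n\setminus\mathcal U_n$, so that every vector of $C(X)$ is spacelike. Let $V$ be the span of the $X_i$.

The cone $C(X)$ is invariant under translation by $V^\perp$. Suppose $V^\perp$ contained $v\ne0$ with $v^2\le0$. Choosing $I\in C(X)$ with $I\cdot v\neq0$, some $I+sv$ would be timelike. So $V^\perp$ is positive definite, and $V$ has signature $(1,2)$ or $(2,2)$.

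In signature $(1,2)$ the null rays are $\pm(\cos t,\sin t,1)$. If all $X_i$ have the same sign, take another point $Y$ of their circle. Then $-Y$ is a null vector in $C(X)$. If both signs occur, project any $I\in C(X)$ to $V$. Its inner product with $(\cos t,\sin t,1)$ takes both signs, so the projection is a timelike vector in $C(X)$. Both cases are excluded.

Hence $\mathcal E_n=\mathcal U_n$ for $n\le3$, and $\mathcal E_4=\mathcal U_4\cup\mathcal V$. Here $\mathcal V\subset\mathcal E_4$ is the open set on which $V$ has signature $(2,2)$.

The set $\mathcal V$ is a homogeneous bundle over $G/G_V$, where $G_V$ stabilizes one such $V$. Its fiber consists of configurations on the subtorus ET$^2\subset V$. Restriction to the fiber identifies $G$-covariant distributions on $\mathcal V$ with $G_V$-covariant distributions on the fiber.

Wightman fields can be restricted to a plane containing a timelike direction [11]. The restricted tensor components form a 2D theory of the kind defined in section 2.2. Section 4.1 therefore supplies their correlators on the fiber, and it remains to check covariance under $G_V$.

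This group is generated by $SO_0(2,2)\times SO(D-2)$ and a rotation $R$ by $\pi$ which acts on the subtorus as $p:\phi\to-\phi$. Covariance under the first factor was proved in section 4.1. The second factor acts as an internal symmetry, which the construction respects.

For $R$, note that $\varsigma p=jp\varsigma$, where $j(t,\phi)=(-t,-\phi)$. The correlator $\mathsf T^*$ is covariant under $R$, and under $j$ by PCT. So the difference between $\mathsf S$ and its $R$-transform is a constant linear combination of components of $\mathsf T^*\circ\varsigma$. It vanishes on the Minkowski patch, where $\mathsf S=\mathsf T$. The corresponding combination of Euclidean correlators is then zero, so the difference vanishes identically.

This defines a covariant distribution on $\mathcal V$. If $X\in\mathcal U_4\cap\mathcal V$, projecting a timelike $I\in C(X)$ to $V$ leaves it timelike. Near $X$ both constructions are then the time-ordered cylinder correlator, so they agree. This completes (B).

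### 5.2 Holomorphy at finite $\epsilon$

We turn to (C). Write the Euclidean correlator of four scalars as

$$F(w)=g(a_1:a_2:a_3)\prod_{i<j}w_{ij}^{-\gamma_{ij}},\qquad \sum_{j\ne i}\gamma_{ij}=\Delta_i, \tag{5.1}$$

with fixed real $\gamma_{ij}$. We show that $F$ is holomorphic wherever all $\operatorname{Im}w_{ij}>0$, and that there

$$|F(w)|\le C\Big(1+|w|+\sum_{i<j}\frac1{\operatorname{Im}w_{ij}}\Big)^{q} \tag{5.2}$$

for some constants $C,q$. As in [8] we combine the three OPE channels. We give a full proof because we need unequal operators and the bound.

For such $w$ all three $a_k$ lie in the upper half-plane. It therefore suffices to continue $g$ to the set $\mathcal A$ of triples whose convex hull in $\mathbb C$ does not contain 0.

**One channel.** Use the radial frame of [12], which is (4.3) at Euclidean time $\beta=it$. In this frame

$$\cosh\beta=\frac{a_2+a_3}{a_1},\qquad\cos\vartheta=\frac{a_2-a_3}{a_1}. \tag{5.3}$$

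Insert the joint spectral resolution of $H$ and the angular momentum $L$ conjugate to $\vartheta$. Unitarity gives $H\ge|L|$. The correlator is even in $\vartheta$, by a rotation for $D\ge3$ and by hypothesis for $D=2$. So $g$ equals

$$g_1=\Big(\frac{a_2}{a_1}\Big)^{\gamma_{13}+\gamma_{24}}\Big(\frac{a_3}{a_1}\Big)^{\gamma_{14}+\gamma_{23}}\sum_{\ell\in\mathbb Z}\int_{E\ge|\ell|}e^{-\beta E}\cos(\ell\vartheta)\,d\mu_\ell(E). \tag{5.4}$$

The squared norms of $e^{-\delta H/2}\mathcal O_1\mathcal O_2|0\rangle$ and $e^{-\delta H/2}\mathcal O_3\mathcal O_4|0\rangle$ are Euclidean four-point functions. They grow at most as a power as $\delta\to0$. By the Cauchy–Schwarz inequality,

$$\sum_\ell\int e^{-\delta E}\,d|\mu_\ell|\le C(1+\delta^{-q}). \tag{5.5}$$

For complex $a$, choose $\operatorname{Re}\beta\ge0$ and put $\delta_1=\operatorname{Re}\beta-|\operatorname{Im}\vartheta|$. Where $\delta_1>0$, the sum in (5.4) converges and is bounded by (5.5) at $\delta=\delta_1$.

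On $\mathcal A\cap\{\delta_1>0\}$ we have $\cosh\beta\notin(-\infty,1]$ and $a_2/a_1,\,a_3/a_1\notin(-\infty,0]$. Also $\cos\ell\vartheta$ is a polynomial in $\cos\vartheta$. So principal branches make $g_1$ holomorphic on this set. Define $g_2,\delta_2$ and $g_3,\delta_3$ in the same way from the other channels.

**The channels cover $\mathcal A$.** Put $\zeta\tilde\zeta=e^{-\beta}$ and $\zeta/\tilde\zeta=e^{i\vartheta}$. Then (5.3) gives $a_k\propto m_k\tilde m_k$, where

$$m\propto\big(2\zeta,\ i(1+\zeta^2),\ 1-\zeta^2\big),\qquad \tilde m\propto\big(2\tilde\zeta,\ -i(1+\tilde\zeta^2),\ 1-\tilde\zeta^2\big) \tag{5.6}$$

parametrize the conic of null directions in $\mathbb C^3$. Normalize $m=e+if$ with $e,f\in\mathbb R^3$ orthonormal. The unit vector $\nu=e\times f$ identifies the conic with $S^2$, and

$$m_2^*m_3=-\nu_2\nu_3+i\nu_1\qquad\text{and cyclic permutations.} \tag{5.7}$$

Define $\tilde\nu$ from $\tilde m$ likewise.

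By (5.6), $\nu_1$ has the sign of $|\zeta|-1$ and $\tilde\nu_1$ has the sign of $1-|\tilde\zeta|$. The condition $\delta_1>0$ says that $\log|\zeta|$ and $\log|\tilde\zeta|$ are nonzero with the same sign. By symmetry among the channels,

$$\delta_k>0\iff\nu_k\tilde\nu_k<0 . \tag{5.8}$$

Any three complex numbers obey $\sum_kc_ka_k=0$, with $c_1=\operatorname{Im}(a_2^*a_3)$ and cyclic permutations. For $a_k=m_k\tilde m_k$, equation (5.7) gives

$$c_1=-(\nu_1\tilde\nu_2\tilde\nu_3+\tilde\nu_1\nu_2\nu_3). \tag{5.9}$$

If $\nu$ and $\tilde\nu$ lie in the same open octant, all three $c_k$ have the sign of $-\nu_1\nu_2\nu_3$, so $a\notin\mathcal A$. Since $\mathcal A$ is open, the same holds for closed octants. Hence at each point of $\mathcal A$ some $\delta_k$ is positive.

**The channels agree.** Suppose $\delta_1,\delta_2>0$. Flipping the sign of the same component of $m$ and $\tilde m$ does not change $a$, so we may assume

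$$\nu_1,\nu_2>0,\qquad\tilde\nu_1,\tilde\nu_2<0. \tag{5.10}$$

This region is a product of two quarter-spheres and is connected.

By (5.7), the numbers $m_1,-m_2,im_3$ make pairwise acute angles throughout it. So do $\tilde m_1,-\tilde m_2,-i\tilde m_3$. Their products $a_k$ therefore lie in a sector of opening less than $\pi$. The whole region maps into $\mathcal A$, and $g_1,g_2$ are holomorphic on it.

They agree on the Euclidean slice $\tilde m=m^*$, which is a maximal totally real submanifold. Hence they agree on the whole region. The other pairs of channels are the same, so $g$ is holomorphic on $\mathcal A$.

**The bound.** The function $(\max_ke^{\delta_k}-1)^{-1}$ is continuous and semialgebraic in $w$ on $\{\operatorname{Im}w_{ij}>0\}$. This domain becomes a closed semialgebraic set once the $1/\operatorname{Im}w_{ij}$ are adjoined as coordinates. A continuous semialgebraic function on such a set is polynomially bounded [13]. Together with (5.5), this gives (5.2).

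### 5.3 The limit $\epsilon\to0$

At each point of $\mathcal E_4$ there is an infinitesimal variation of the four null vectors, rescalings allowed, that increases all six $w_{ij}$. Otherwise the separating hyperplane theorem gives symmetric $\omega_{ij}\ge0$, not all zero, with $\sum\omega_{ij}\,dw_{ij}=0$. This means

$$\sum_{j\ne i}\omega_{ij}X_j=\rho_iX_i \tag{5.11}$$

for some numbers $\rho_i$. Pick $I\in C(X)$ and scale the vectors so that $I\cdot X_i=-1$. Then $\rho_i=\sum_j\omega_{ij}$. Each $X_i$ with $\rho_i>0$ is thus a convex combination of the other such points. This is impossible for an extreme point of their convex hull.

Increasing all $w_{ij}$ is an open condition, so we may assume the variation is not a pure rescaling. Choose local analytic coordinates $y$ on configuration space, and representatives $\lambda_i(y)X_i$ with $\lambda_i>0$, for which the variation is $\partial/\partial y^1$.

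Let $p_{ij}(y,\epsilon)$ be any analytic functions that are positive at $\epsilon=0$. By homogeneity,

$$F(w+i\epsilon p)=F\big(\lambda_i\lambda_j(w_{ij}+i\epsilon p_{ij})\big)\prod_i\lambda_i^{\Delta_i}. \tag{5.12}$$

Shift $y^1\to y^1+i\eta$ with $\eta>0$ small. Every argument on the right then has imaginary part at least a positive constant times $\eta+\epsilon$. So the right side is holomorphic in $y^1$, and by (5.2) it is $O(\eta^{-q})$ uniformly in $\epsilon$. At fixed $\eta$ it converges as $\epsilon\to0$ to a limit independent of $p$.

Holomorphic functions that converge pointwise under a uniform power bound have boundary values that converge as distributions [14]. Hence $F(w+i\epsilon p)$ has a limit $F(w+i0)$ on $\mathcal E_4$, independent of $p$. A conformal transformation only rescales $p$, so the limit is covariant.

On the strip $|t|<\pi/2$ with distinct times, (3.7) shows that the Wick-rotated correlator is $F(w+i\epsilon p)$ with $p_{ij}=2t_{ij}\sin t_{ij}+O(\epsilon)$. So $F(w+i0)=\mathsf T$ on $\mathcal U_4$. Finally, homogeneity and the reality of the Euclidean correlator give

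$$F(w+i0)=e^{-i\pi\Sigma/2}F(-w+i0)^*. \tag{5.13}$$

This is the relation (4.2) that defined the correlator on the rest of $\mathcal E_4$. We conclude that (C) holds.

## 6 Discussion

We close with three comments on the scope of these results.

(i) Single-valuedness and covariance alone do not fix a correlator on the whole torus. Setting $\mathsf T=0$ outside the closure of $\mathcal U_n$ already gives such an extension on a dense open set, for every $D$ and $n$. The content of (A) and (B) is that on the stated domains the extension continues the Minkowski correlator.

(ii) For $D=2$ the domain $\mathcal E_n$ is sharp for every $n\ge4$, in the following sense. Where $\mathcal E_n$ borders $\mathcal B_n$, the origin lies on a face of the convex hull of the $X_i$. By Carathéodory's theorem, four of the points then lie on $\mathcal B_4$. Put Ising spins at these four points and the identity at the others. By (4.8), no continuation through a generic such boundary point is both analytic and consistent with the four-point function.

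(iii) For $D>2$ we have neither proved nor disproved the branch cut assumption of [1]. Section 5 shows that it is unnecessary at four points, because any further singularities lie outside $\{\operatorname{Im}w_{ij}>0\}$. For $n\ge5$ the continuation to $\mathcal E_n\setminus\mathcal U_n$ remains open. These are the configurations for which every patch containing the operators also contains closed timelike curves.
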